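\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage{cite}
\usepackage{hyperref}

\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title[A Short Proof of Mizuno's Transformation Formula]{A Short Proof of Mizuno's Transformation Formula for Rank Two Nahm Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11P84, 33D15, 11F03, 11F27}
\keywords{Nahm sums; Rogers--Selberg identities; theta series; vector-valued modular functions}

\begin{abstract}
Mizuno conjectured a modular transformation formula for the vector formed by the even and odd parts of three generalized Nahm sums of rank two. B.~Wang and L.~Wang proved it, and expressed the six components as products, with the help of nine known identities of Rogers--Ramanujan type. We give a short proof of both results which quotes no such identity. One induction evaluates the three sums, one substitution in the form $m^2+7n^2$ separates their even and odd parts, and Poisson summation gives the transformation formula. We also correct the roots of unity in two accompanying formulas for $\Gamma_0(2)$.
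\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}
Whether a $q$-hypergeometric series is modular can seldom be seen from its definition. Nahm \cite{Nahm} raised this question for a class of series arising in conformal field theory, and Zagier \cite{Zagier} settled it in rank one and found many candidates in ranks two and three. Mizuno \cite{Mizuno} enlarged the class to the sums
\begin{align}
\sum_{n\in\mathbb{N}^r}\frac{q^{\frac12 n^{\mathrm T}ADn+n^{\mathrm T}b+c}}{(q^{d_1};q^{d_1})_{n_1}\cdots(q^{d_r};q^{d_r})_{n_r}},
\end{align}
where $A,b,c$ are rational, $D=\diag(d_1,\dots,d_r)$ with positive integers $d_i$, and $AD$ is symmetric and positive definite. We write $q^\lambda=e^{2\pi i\lambda\tau}$ with $\mathrm{Im}\,\tau>0$, $\zeta_N=e^{2\pi i/N}$, and
\begin{align*}
(a;q)_n:=\prod_{k=0}^{n-1}(1-aq^k),\quad (a_1,\dots,a_m;q)_n:=\prod_{i=1}^m(a_i;q)_n,\quad n\in\mathbb{N}\cup\{\infty\}.
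\end{align*}

One of Mizuno's rank two examples has $A=\left(\begin{smallmatrix}1&1/2\\1&1\end{smallmatrix}\right)$ and $D=\diag(1,2)$. He divided its three Nahm sums according to the parity of $n_1$. To describe the resulting vector, put
\begin{align}\label{F-defn}
F_\sigma(u,v;q):=\sum_{\substack{n_1,n_2\ge0\\ n_1\equiv\sigma\ (\mathrm{mod}\ 2)}}\frac{q^{\frac12n_1^2+n_1n_2+n_2^2}u^{n_1}v^{n_2}}{(q;q)_{n_1}(q^2;q^2)_{n_2}},\quad \sigma\in\{0,1\},
\end{align}
and let $U(\tau)=\left(\begin{smallmatrix}Y(\tau)\\ Z(\tau)\end{smallmatrix}\right)$, where
\begin{align}
Y(\tau)&:=\big(q^{-3/56}F_0(1,1;q),\ q^{1/56}F_1(1,q;q),\ q^{9/56}F_1(q,q;q)\big)^{\mathrm T},\\
Z(\tau)&:=\big(q^{-3/56}F_1(1,1;q),\ q^{1/56}F_0(1,q;q),\ q^{9/56}F_0(q,q;q)\big)^{\mathrm T}.
\end{align}

\begin{conj}\label{conj-Mizuno}
(Cf.\ \cite[Eq.\ (45)]{Mizuno}.) With $\alpha_k=\sqrt{2/7}\,\sin(k\pi/7)$, we have
\begin{align}\label{eq-conj}
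U\Big(-\frac1\tau\Big)=\begin{pmatrix}M&M\\M&-M\end{pmatrix}U\Big(\frac\tau2\Big),\quad
M=\begin{pmatrix}\alpha_3&\alpha_2&\alpha_1\\ \alpha_2&-\alpha_1&-\alpha_3\\ \alpha_1&-\alpha_3&\alpha_2\end{pmatrix}.
\end{align}
\end{conj}

B.~Wang and L.~Wang \cite[Theorems 1.2 and 1.3]{WW} settled this conjecture through the next two theorems, which are the subject of this paper. Their separate results on Mizuno's other matrices are not revisited here.

\begin{theorem}\label{thm-product}
The components of $U(\tau)$ are given by
\begin{align}
F_0(1,1;q)&=\frac{(-q;q^2)_\infty(q^{12},q^{16},q^{28};q^{28})_\infty}{(q^2;q^2)_\infty},\label{p1}\\
F_1(1,q;q)&=q^{\frac12}\frac{(-q;q^2)_\infty(q^{8},q^{20},q^{28};q^{28})_\infty}{(q^2;q^2)_\infty},\label{p2}\\
F_1(q,q;q)&=q^{\frac32}\frac{(-q;q^2)_\infty(q^{4},q^{24},q^{28};q^{28})_\infty}{(q^2;q^2)_\infty},\label{p3}\\
F_1(1,1;q)&=q^{\frac12}\frac{(-q^2;q^2)_\infty(-q,q^6,-q^7;-q^7)_\infty}{(q^2;q^2)_\infty},\label{p4}\\
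F_0(1,q;q)&=\frac{(-q^2;q^2)_\infty(-q^3,q^4,-q^7;-q^7)_\infty}{(q^2;q^2)_\infty},\label{p5}\\
F_0(q,q;q)&=\frac{(-q^2;q^2)_\infty(q^2,-q^5,-q^7;-q^7)_\infty}{(q^2;q^2)_\infty}.\label{p6}
\end{align}
\end{theorem}

\begin{theorem}\label{thm-main}
Formula \eqref{eq-conj} is true. In addition,
\begin{align}\label{eq-Gamma}
U(\tau+1)=\begin{pmatrix}P^2&0\\0&Q^2\end{pmatrix}U(\tau),\quad
U\Big(\frac{\tau}{2\tau+1}\Big)=\begin{pmatrix}0&PWQ\\ QW^{\mathrm T}P&0\end{pmatrix}U(\tau),
\end{align}
where
\begin{align*}
P=\diag(\zeta_{112}^{-3},\zeta_{112}^{29},\zeta_{112}^{93}),\quad
Q=\diag(\zeta_{112}^{25},\zeta_{112},\zeta_{112}^{9}),\quad
W=\sqrt2\begin{pmatrix}\alpha_1&\alpha_3&\alpha_2\\-\alpha_3&\alpha_2&-\alpha_1\\ \alpha_2&\alpha_1&-\alpha_3\end{pmatrix}.
\end{align*}
Hence $U(\tau)$ is a vector-valued modular function for the group $\Gamma_0(2)$ of matrices in $\mathrm{SL}(2,\Z)$ with even lower left entry.
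\end{theorem}

\begin{rem}
The arXiv version of \cite{WW} states \eqref{eq-Gamma} with the blocks $P_0^4$, $P_0^3WP_0$ and $P_0^3W^{\mathrm T}P_0$, where $P_0=\diag(\zeta_{112}^{-3},\zeta_{112},\zeta_{112}^9)$. These roots of unity need correction. For instance, $q^{-3/56}F_0(1,1;q)$ is multiplied by $\zeta_{56}^{-3}$, not by $\zeta_{28}^{-3}$, under $\tau\mapsto\tau+1$. The components of $U$ are linearly independent (see \eqref{exponents}), so the matrices in \eqref{eq-Gamma} are the only possible ones. Formula \eqref{eq-conj} is not affected.
\end{rem}

The proof in \cite{WW} quotes nine sum-product identities: three of modulus $7$ and three of modulus $14$ due to Rogers \cite{Rogers1894,Rogers1917} (Nos.\ 31--33 and 59--61 in Slater's list \cite{Slater1952}), and three double sum identities of Li and Wang \cite{LW}. It then forms a second six-dimensional vector by changing $q$ to $-q$, finds its behavior under $\Gamma_0(4)$ using Weber's functions and two families of theta series, and returns to $U$. Related transformation formulas were later obtained by Wang and Zhang \cite{WZ}. Du, Ji, Shen and Xu \cite{DJSX} used Bailey's lemma to treat families of arbitrary rank which contain the present matrix.

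The work closest to ours in method is that of Rosengren \cite[Section 3]{Rosengren}. He proved the six identities of Rogers by showing that their sum sides and product sides obey the same $2$-dissections. For the sum sides he split the double sum behind \eqref{F-defn} by parity and applied two quartic transformations, which he derived by the constant term method. For the product sides he used three specializations of a theta function identity.

Our proof needs neither the identities of modulus $14$, nor quartic transformations, nor the auxiliary vector. We evaluate only the undivided sums $X=Y+Z$, and we do so from the $q$-Pascal rule. Each component of $\eta(\tau)\eta(2\tau)X(\tau)$ is then a theta series for $m^2+7n^2$, and the single substitution
\begin{align}\label{eq-sub}
m+n\sqrt{-7}=\frac{1+\sqrt{-7}}{2}\,\big(a+b\sqrt{-7}\big)
\end{align}
gives all six formulas of Theorem \ref{thm-product}. After this, \eqref{eq-conj} takes two lines. Apart from the textbook formulas \eqref{Euler}--\eqref{eta-tran}, we use only Poisson summation, the quadratic Gauss sum modulo $7$ and the usual generators of $\Gamma_0(2)$.

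Section \ref{sec-pre} recalls these formulas and proves two short lemmas. Theorems \ref{thm-product} and \ref{thm-main} are proved in Section \ref{sec-proof}.

\section{Preliminaries}\label{sec-pre}
Set $1/(q;q)_n=0$ for $n<0$ and $\qb{n}{k}:=(q;q)_n/\big((q;q)_k(q;q)_{n-k}\big)$. A sum with no stated range runs over $\Z$. All series below converge absolutely, so they may be rearranged freely.

From \cite[Chapters 2 and 3]{Andrews} we take Euler's identity, the Durfee rectangle identity, the Jacobi triple product identity and the $q$-Pascal rules:
\begin{gather}
\sum_{n\ge0}\frac{q^{n(n-1)/2}z^n}{(q;q)_n}=(-z;q)_\infty,\label{Euler}\\
\sum_{k\ge0}\frac{q^{k(k+d)}}{(q;q)_k(q;q)_{k+d}}=\frac1{(q;q)_\infty},\quad d\in\Z,\label{Durfee}\\
\sum_n(-1)^nq^{n(n-1)/2}z^n=(z,q/z,q;q)_\infty,\label{Jacobi}\\
\qb{n+1}{k}=\qb{n}{k}+q^{n+1-k}\qb{n}{k-1}=\qb{n}{k-1}+q^k\qb{n}{k}.\label{Pascal}
\end{gather}
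Dedekind's function $\eta(\tau):=q^{1/24}(q;q)_\infty$ satisfies \cite[Theorem 3.1]{Apostol}
\begin{align}\label{eta-tran}
\eta(-1/\tau)=\sqrt{-i\tau}\,\eta(\tau),
\end{align}
where square roots have positive real part.

The first lemma is a form of the classical Bailey pairs G(1)--G(3) of Rogers and Slater \cite{Rogers1917,Slater1951}. We prove its three parts by one induction. For a similar use of \eqref{Pascal} in the case of modulus $5$, see Cigler \cite{Cigler}.

\begin{lemma}\label{lem-finite}
Let $p=q^{1/2}$ and $w_r=(-1)^rp^{r(3r+1)/2}$. For $n\ge0$ we have
\begin{align}
A_n&:=\sum_r w_r\qb{2n}{n-r}=(p;q)_n,\label{eq-A}\\
B_n&:=\sum_r p^rw_r\qb{2n}{n-r}=q^n(p;q)_n,\label{eq-B}\\
C_n&:=\sum_r w_r\qb{2n+1}{n-r}=(p;q)_{n+1}.\label{eq-C}
\end{align}
\end{lemma}
\begin{proof}
Since $q^rw_{r-1}=-pw_{-r}$, the first rule in \eqref{Pascal} gives
\begin{align*}
C_n=A_n+q^n\sum_r q^rw_{r-1}\qb{2n}{n-r}=(1-pq^n)A_n.
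\end{align*}
The sum $D_n:=\sum_rp^rw_r\qb{2n+1}{n-r}$ is zero, because $r\mapsto-1-r$ changes the sign of its summand. The second rule in \eqref{Pascal} gives
\begin{align*}
\qb{2n+2}{n+1-r}=\qb{2n+1}{n-r}+q^{n+1-r}\qb{2n+1}{n+r}.
\end{align*}
Insert this into $A_{n+1}$ and $B_{n+1}$, and replace $r$ by $-r$ in the second term. As $w_{-r}=p^{-r}w_r$, we find
\begin{align*}
A_{n+1}=C_n+q^{n+1}D_n=C_n,\qquad B_{n+1}=D_n+q^{n+1}C_n=q^{n+1}C_n.
\end{align*}
The lemma follows by induction from $A_0=B_0=1$.
\end{proof}

From now on, vectors of length three and $3\times3$ matrices are indexed by the ordered set $J=(1,-3,5)$. The signs are chosen so that $j\equiv1\pmod4$ for all $j\in J$. Define $\theta(\tau):=(\theta_j(\tau))_{j\in J}$ and $\rho(\tau)$ by
\begin{align}
\theta_j(\tau)&:=q^{j^2/56}\sum_r(-1)^rq^{(7r^2+jr)/2}=\sum_{m\equiv j\ (\mathrm{mod}\ 7)}\sin\frac{\pi m}{2}\,q^{m^2/56},\label{theta-defn}\\
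\rho(\tau)&:=\frac{\eta(\tau)\eta(4\tau)}{\eta(2\tau)}=q^{1/8}\frac{(q^2;q^2)_\infty}{(-q;q^2)_\infty}.\label{rho-defn}
\end{align}
The two series in \eqref{theta-defn} correspond under $m=14r+j$. We also record three familiar cases of \eqref{Jacobi}:
\begin{align}\label{Gauss}
\sum_kq^{(4k+1)^2/16}=\frac{\eta(\tau)^2}{\eta(\tau/2)},\quad
\sum_k(-1)^kq^{2k^2}=\frac{\eta(2\tau)^2}{\eta(4\tau)},\quad
\sum_k(-1)^kq^{(4k+1)^2/8}=\rho(\tau).
\end{align}
The next lemma is classical as well (compare \cite[Corollary 1.5]{WZ}).

\begin{lemma}\label{lem-theta}
We have
\begin{align}
\rho(-1/\tau)=\sqrt{-i\tau/2}\,\rho(\tau/4),\qquad \theta(-1/\tau)=\sqrt{-2i\tau}\,M\theta(\tau).
\end{align}
\end{lemma}
\begin{proof}
The first formula follows from \eqref{eta-tran}. For the second, Poisson summation gives
\begin{align*}
\theta_j\Big(-\frac1\tau\Big)=\sum_r(-1)^re^{-7\pi i(r+j/14)^2/\tau}=\sqrt{\frac{-i\tau}{7}}\sum_{k\ \mathrm{odd}}\cos\frac{\pi jk}{14}\,q^{k^2/56}.
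\end{align*}
The cosine is even in $k$, changes sign under $k\mapsto k+14$, and vanishes at $k=7$. So the last sum equals $2\sum_{k\in J}\cos(\pi jk/14)\,\theta_k(\tau)$. It remains to observe that
\begin{align}\label{M-cos}
M=\sqrt{\frac27}\,\Big(\cos\frac{\pi jk}{14}\Big)_{j,k\in J},
\end{align}
by $\cos x=\sin(\pi/2-x)$.
\end{proof}

\section{Identities and transformations for Mizuno's vector}\label{sec-proof}
Let $j'=-5,1,3$ for $j=1,-3,5$, respectively, so that $j'$ is odd and $j'\equiv2j\pmod7$. Directly from \eqref{F-defn},
\begin{align}\label{exponents}
Y_j(\tau)\in q^{(4j^2-7)/56}\big(1+q\Z[[q]]\big),\qquad Z_j(\tau)\in q^{j'^2/56}\big(1+q\Z[[q]]\big).
\end{align}
The numerators of the leading exponents are $-3,29,93$ for $Y$ and $25,1,9$ for $Z$. They are distinct modulo $56$. Thus the six components are linearly independent, and $Y_j$ and $Z_j$ can be recovered from their sum by sorting the exponents modulo $1$.

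\subsection{The product formulas}
We begin with the undivided sums. In product form, the following lemma is due to Li and Wang \cite[Eqs.\ (3.42)--(3.44)]{LW}. It is equivalent to the Rogers--Selberg identities.

\begin{lemma}\label{lem-X}
The vector $X:=Y+Z$ satisfies
\begin{align}\label{eq-X}
X(\tau)=\frac{\theta(\tau/2)}{\rho(\tau/2)}.
\end{align}
\end{lemma}
\begin{proof}
Let $F=F_0+F_1$, $p=q^{1/2}$ and $\varepsilon\in\{0,1\}$. We sum over $n_1$ by \eqref{Euler} and use $(q;q)_{2n+\varepsilon}=(q^2;q^2)_n(p,-p;q)_{n+\varepsilon}$. This gives
\begin{align}\label{F-single}
F(q^\varepsilon,v;q)=\sum_{n\ge0}\frac{q^{n^2}v^n(-pq^{n+\varepsilon};q)_\infty}{(q^2;q^2)_n}
=(-p;q)_\infty\sum_{n\ge0}\frac{q^{n^2}v^n(p;q)_{n+\varepsilon}}{(q;q)_{2n+\varepsilon}}.
\end{align}
On the other hand, \eqref{Durfee} with $k=n-r$ and $d=2r+\varepsilon$ reads
\begin{align}\label{Durfee-2}
\sum_{n\ge0}\frac{q^{n^2+\varepsilon n}}{(q;q)_{2n+\varepsilon}}\qb{2n+\varepsilon}{n-r}=\frac{q^{r^2+\varepsilon r}}{(q;q)_\infty}.
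\end{align}
For $(\varepsilon,v)=(0,1),(0,q),(1,q)$, insert \eqref{eq-A}, \eqref{eq-B}, \eqref{eq-C}, respectively, into \eqref{F-single}, and sum over $n$ by \eqref{Durfee-2}. We find that $F(1,1;q)$, $F(1,q;q)$, $F(q,q;q)$ are equal to
\begin{align*}
\frac{(-p;q)_\infty}{(q;q)_\infty}\sum_r(-1)^rp^{(7r^2+|j|r)/2}=q^{(7-j^2)/112}\,\frac{\theta_j(\tau/2)}{\rho(\tau/2)},\qquad j=1,-3,5.
\end{align*}
Since $(j^2-7)/112$ takes the values $-3/56$, $1/56$, $9/56$, this is \eqref{eq-X}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-product}]
By \eqref{eq-X}, \eqref{theta-defn} and the first formula in \eqref{Gauss},
\begin{align*}
\eta(\tau)\eta(2\tau)X_j(\tau)=\frac{\eta(\tau)^2}{\eta(\tau/2)}\,\theta_j\Big(\frac\tau2\Big)
=\sum_{\substack{m\equiv j\ (\mathrm{mod}\ 7)\\ n\equiv m\ (\mathrm{mod}\ 4)}}\sin\frac{\pi n}{2}\,q^{(m^2+7n^2)/112}.
\end{align*}
Here only odd $m$ contribute, and $\sum q^{n^2/16}$ is the same over the two odd classes modulo $4$. We now make the substitution \eqref{eq-sub}, that is,
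\begin{align*}
m=\frac{a-7b}{2},\quad n=\frac{a+b}{2};\qquad b=\frac{n-m}{4},\quad a=2n-b.
\end{align*}
It matches the integer pairs with $n\equiv m\pmod4$ bijectively with those with $b\equiv a\pmod2$. Moreover $m^2+7n^2=2(a^2+7b^2)$ and $a\equiv2m\pmod7$. In
\begin{align*}
\sin\frac{\pi n}{2}=\sin\frac{\pi a}{4}\cos\frac{\pi b}{4}+\cos\frac{\pi a}{4}\sin\frac{\pi b}{4}
\end{align*}
the last term is odd in $b$, so it contributes nothing. Therefore
\begin{align}\label{eq-key}
\eta(\tau)\eta(2\tau)X_j(\tau)=\sum_{a\equiv2j\ (\mathrm{mod}\ 7)}\sin\frac{\pi a}{4}\,q^{a^2/56}\sum_{b\equiv a\ (\mathrm{mod}\ 2)}\cos\frac{\pi b}{4}\,q^{b^2/8}.
\end{align}
By \eqref{Gauss}, the inner sum is $\eta(2\tau)^2/\eta(4\tau)$ for even $a$ and $\sqrt2\,\rho(\tau)$ for odd $a$. By \eqref{theta-defn}, the outer sum over even $a$ is $\theta_j(4\tau)$. The odd $a$ are the numbers $14r+j'$, and for them
\begin{align*}
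\sqrt2\sin\frac{\pi a}{4}=(-1)^{r+(7r^2+j'r)/2}.
\end{align*}
Indeed, both sides have period $4$ in $r$, and at $r=0,1,2,3$ their values are $1,-1,-1,1$ if $j'=1$ and $1,1,-1,-1$ if $j'\in\{-5,3\}$. Dividing \eqref{eq-key} by $\eta(\tau)\eta(2\tau)$, we obtain
\begin{align}\label{eq-dissect}
X_j(\tau)=\frac{\theta_j(4\tau)}{\rho(\tau)}+q^{j'^2/56}\frac{(-q^2;q^2)_\infty}{(q^2;q^2)_\infty}\sum_r(-1)^r(-q)^{(7r^2+j'r)/2}.
\end{align}
The exponents in the first term lie in $(4j^2-7)/56+\Z$, and those in the second lie in $j'^2/56+\Z$. By \eqref{exponents}, the two terms are $Y_j$ and $Z_j$. Now \eqref{Jacobi} gives
\begin{align}
Y_j(\tau)&=\frac{\theta_j(4\tau)}{\rho(\tau)}=q^{(4j^2-7)/56}\frac{(-q;q^2)_\infty}{(q^2;q^2)_\infty}(q^{14-2j},q^{14+2j},q^{28};q^{28})_\infty,\label{eq-Y}\\
Z_j(\tau)&=q^{j'^2/56}\frac{(-q^2;q^2)_\infty}{(q^2;q^2)_\infty}\big((-q)^{(7-j')/2},(-q)^{(7+j')/2},-q^7;-q^7\big)_\infty.
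\end{align}
These are \eqref{p1}--\eqref{p3} and \eqref{p4}--\eqref{p6}.
\end{proof}

\begin{rem}
As an identity between products, \eqref{eq-dissect} is the $2$-dissection proved in \cite[Section 3]{Rosengren}; see Hahn \cite{Hahn} for relations of this kind among the Rogers--Selberg functions. Changing variables in a product of two theta series is an old device, familiar from Schr\"oter's formula. The formulas \eqref{eq-X} and \eqref{eq-Y}, and the subtraction used below, also occur in the last stage of the proof in \cite{WW}.
\end{rem}

\subsection{The transformation formulas}
\begin{proof}[Proof of Theorem \ref{thm-main}]
(1) By \eqref{eq-X}, \eqref{eq-Y} and Lemma \ref{lem-theta},
\begin{align*}
Y\Big(-\frac1\tau\Big)&=\frac{\theta(-4/\tau)}{\rho(-1/\tau)}=M\,\frac{\theta(\tau/4)}{\rho(\tau/4)}=MX\Big(\frac\tau2\Big)=MY\Big(\frac\tau2\Big)+MZ\Big(\frac\tau2\Big),\\
X\Big(-\frac1\tau\Big)&=\frac{\theta(-1/(2\tau))}{\rho(-1/(2\tau))}=2M\,\frac{\theta(2\tau)}{\rho(\tau/2)}=2MY\Big(\frac\tau2\Big).
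\end{align*}
Subtraction gives $Z(-1/\tau)=MY(\tau/2)-MZ(\tau/2)$, and \eqref{eq-conj} is proved.

(2) The first formula in \eqref{eq-Gamma} is immediate from \eqref{exponents}. Call its matrix $T$, and note that $Q^2=-P^2$. Write \eqref{eq-conj} as $U(-1/(2\tau))=SU(\tau)$. Then
\begin{align*}
U\Big(\frac{\tau}{2\tau+1}\Big)=SU\Big(-1-\frac1{2\tau}\Big)=ST^{-1}SU(\tau)=\begin{pmatrix}0&N\\N&0\end{pmatrix}U(\tau),\quad N:=2MP^{-2}M.
\end{align*}
The maps $\tau\mapsto\tau+1$ and $\tau\mapsto\tau/(2\tau+1)$ generate the action of $\Gamma_0(2)$. The vector $U$ is holomorphic on the upper half plane, and by \eqref{exponents} and \eqref{eq-conj} it is meromorphic at the two cusps $\infty$ and $0$. So it is a vector-valued modular function for $\Gamma_0(2)$.

(3) It remains to bring $N$ into the stated form. Since $P=\diag(\zeta_{112}^{4j^2-7})_{j\in J}$, formula \eqref{M-cos} gives
\begin{align*}
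N_{jk}=\frac{4\zeta_8}{7}\sum_{l\in J}\cos\frac{\pi jl}{14}\cos\frac{\pi kl}{14}\,\zeta_{14}^{-l^2}.
\end{align*}
The summand is even in $l$, has period $14$ and vanishes at $l=7$. So the sum is half of the sum over $l=7+4t$, $0\le t\le6$. For these $l$ we have $\cos(\pi jl/14)=-\sin(2\pi jt/7)$ and $\zeta_{14}^{-l^2}=-\zeta_7^{-t^2}$. Using the Gauss sum $\sum_{t=0}^6\zeta_7^{2ct-t^2}=-i\sqrt7\,\zeta_7^{c^2}$ for the integers $c=(j\pm k)/2$, we get
\begin{align*}
N_{jk}=\frac{\zeta_8}{7}\sum_{t=0}^6\big(\zeta_7^{(j+k)t}-\zeta_7^{(j-k)t}\big)\zeta_7^{-t^2}
=\zeta_{112}^{4j^2-7}\cdot\frac{2}{\sqrt7}\sin\frac{\pi jk}{7}\cdot\zeta_{112}^{4k^2+21}.
\end{align*}
With $E=\diag(1,-1,1)$, the three factors are $P_{jj}$, $(WE)_{jk}$ and $(EQ)_{kk}$. Hence $N=PWQ$. As $N$ is symmetric, it also equals $QW^{\mathrm T}P$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Andrews} G.E. Andrews, The Theory of Partitions, Addison--Wesley, 1976; reissued by Cambridge University Press, 1998.

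\bibitem{Apostol} T.M. Apostol, Modular Functions and Dirichlet Series in Number Theory, 2nd ed., Springer, 1990.

\bibitem{Cigler} J. Cigler, Simple proofs of Bressoud's and Schur's polynomial versions of the Rogers--Ramanujan identities, arXiv:math/0701802.

\bibitem{DJSX} J.Q.D. Du, K.Q. Ji, E.Y.Y. Shen and C.X.Y. Xu, Modular Nahm sums for symmetrizable matrices of indices $(2,\dots,2,1)$ and $(1,\dots,1,2)$, arXiv:2602.14483.

\bibitem{Hahn} H. Hahn, Septic analogues of the Rogers--Ramanujan functions, Acta Arith. 110 (2003), 381--399.

\bibitem{LW} Z. Li and L. Wang, Rogers--Ramanujan type identities involving double, triple and quadruple sums, preprint, 2023.

\bibitem{Mizuno} Y. Mizuno, Remarks on Nahm sums for symmetrizable matrices, arXiv:2305.02267.

\bibitem{Nahm} W. Nahm, Conformal field theory and torsion elements of the Bloch group, in Frontiers in Number Theory, Physics, and Geometry II, Springer, 2007, 67--132.

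\bibitem{Rogers1894} L.J. Rogers, Second memoir on the expansion of certain infinite products, Proc. London Math. Soc. 25 (1894), 318--343.

\bibitem{Rogers1917} L.J. Rogers, On two theorems of combinatory analysis and some allied identities, Proc. London Math. Soc. (2) 16 (1917), 315--336.

\bibitem{Rosengren} H. Rosengren, New proofs of the septic Rogers--Ramanujan identities, Int. J. Number Theory 21 (2025), no. 2; arXiv:2302.02312.

\bibitem{Slater1951} L.J. Slater, A new proof of Rogers's transformations of infinite series, Proc. London Math. Soc. (2) 53 (1951), 460--475.

\bibitem{Slater1952} L.J. Slater, Further identities of the Rogers--Ramanujan type, Proc. London Math. Soc. (2) 54 (1952), 147--167.

\bibitem{WW} B. Wang and L. Wang, Proofs of Mizuno's conjectures on generalized rank two Nahm sums, arXiv:2308.14728.

\bibitem{WZ} L. Wang and H. Zhang, Modularity of some Nahm sums as vector-valued functions, arXiv:2412.18590.

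\bibitem{Zagier} D. Zagier, The dilogarithm function, in Frontiers in Number Theory, Physics, and Geometry II, Springer, 2007, 3--65.

\end{thebibliography}

\end{document}
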